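\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{claim}[prop]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CM}{\mathcal{M}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Out}{Out}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{On the prime factors of the indices in a coset partition of a group}
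\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1976, Burshtein conjectured a bound for the primes dividing the moduli of a
partition of $\Z$ into arithmetic progressions, in terms of the largest number $M$
of times that a modulus occurs. His conjecture was proved in the 1980s, and it was
later extended to coset partitions of groups under solvability or subnormality
assumptions. We obtain the bound $M^{1+o(1)}$ in every group that does not involve
all finite groups, for example in $\SL_n(\Z)$ with $n\ge3$. In particular, the
Herzog--Sch\"onheim conjecture holds for every coset partition of such a group in
which some index has a sufficiently large prime factor.
\end{abstract}

\maketitle

\section{Introduction}

A {\it uniform cover} of a group $G$ is a finite list $a_1H_1,\dots,a_kH_k$ of
cosets of subgroups of finite index that covers all elements of $G$ the same number
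of times. If this number is $1$, we speak of a {\it coset partition}. The
{\it multiplicity} of the cover is the largest number of times that an integer occurs
among the indices $[G:H_i]$.

Davenport, Mirsky, Newman and Rado showed that a partition of $\Z$ into two or more
progressions has multiplicity at least $2$. In 1974, Herzog and Sch\"onheim \cite{HS}
conjectured that the same is true in every group. Two years later, Burshtein
\cite{Burshtein} predicted that the multiplicity must be large as soon as a large
prime appears. Precisely, if a coset partition of $\Z$ has multiplicity $M$, and
$p_1<\dots<p_j$ are the primes dividing its moduli, then he conjectured that
\begin{equation}\label{eq:burshtein}
p_j\le M\prod_{i=1}^j\frac{p_i}{p_i-1}.
\end{equation}
This implies that $p_j\ll M\log(M+1)$. The inequality \eqref{eq:burshtein} was proved
by Simpson \cite{Simpson} and by Berger, Felzenbaum and Fraenkel \cite{BFF-lattice}.
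The latter authors extended it to finite nilpotent groups \cite{BFF-nil} and to
groups with an ordered Sylow tower \cite{BFF-pyr}. Sun \cite{Sun} treated uniform
covers, provided that the subgroups are subnormal, or that they satisfy certain
conditions of solvability and of normality of Sylow subgroups. Very recently, Menon
\cite{Menon} combined Sun's methods with the structure of primitive groups to prove
the Herzog--Sch\"onheim conjecture for all solvable groups.

For non-solvable groups, the Herzog--Sch\"onheim conjecture is known under
restrictions on the primes dividing the order \cite{GS}, for simple and symmetric
groups \cite{GM}, and for almost simple groups \cite{AlmostSimple}. It is natural to
ask whether the multiplicity bounds the primes in an arbitrary group. We prove that it
does in every group that fails to involve some finite group. Here, we say that $G$
{\it involves} a finite group $A$ if $A$ is a quotient of a subgroup of a finite
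quotient of $G$. Since every finite group embeds in an alternating group, we may
assume that the missing group is $\Alt(r)$.

\begin{thm}\label{thm:main}
For each $r\ge5$ there is a constant $c=c(r)$ with the following property. If $G$
does not involve $\Alt(r)$, then every prime that divides an index in a uniform cover
of $G$ of multiplicity $M$ is
\[
\le M\exp\bigg(\frac{c\log(M+1)}{\log\log(M+2)}\bigg).
\]
\end{thm}

The residue classes modulo a prime show that the exponent of $M$ cannot be lowered.
The theorem applies to all groups satisfying a non-trivial law. By the congruence
subgroup property \cite{BLS}, it also applies to $\SL_n(\Z)$ for $n\ge3$. Taking
$M=1$, we see that in these groups the Herzog--Sch\"onheim conjecture can only fail
for indices composed of primes from a fixed finite set.

The arguments of \cite{BFF-pyr,Sun,Menon} rest on an extension of a theorem of Rogers
\cite[pp.~242--244]{HR}. It implies that if cosets of distinct indices
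$n_1,\dots,n_k$ in a finite solvable group $G$ have union $U$, then
\begin{equation}\label{eq:sun}
\sum_{i=1}^k\frac1{n_i}\le\frac{|U|}{|G|}\prod_{p\,\mid\,|G|}\frac{p}{p-1}
\end{equation}
(see Theorem 3.1 and Lemma 3.4 in \cite{Sun}). The main ingredient of Theorem
\ref{thm:main} is a substitute for \eqref{eq:sun} that is valid in all finite groups,
with a loss that does not depend on the number of composition factors. Put
\[
L(Y):=\exp\bigg(\frac{\log Y}{\log\log Y}\bigg)\qquad(Y\ge16).
\]

\begin{thm}\label{thm:union}
There is an absolute constant $C$ with the following property. Let $Y\ge16$, and let
$G$ be a finite group whose composition factors have order $\le Y$. If cosets of
distinct indices $n_1,\dots,n_k$ in $G$ have union $U$, then
\[
\sum_{i=1}^k\frac1{n_i}\le L(Y)^C\,\frac{|U|}{|G|}.
\]
\end{thm}

\begin{rem*}
We do not settle the case of groups that involve every finite group, and we do not
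recover the precise inequality \eqref{eq:burshtein}. Theorem \ref{thm:all} below does
hold in all groups, but it can be trivial in the presence of a large alternating
composition factor, or of a classical one of large rank. The proof of Theorem
\ref{thm:union} is elementary, whereas that of Theorem \ref{thm:main} uses two
standard consequences of the classification of finite simple groups.
\end{rem*}

In the setting of Theorem \ref{thm:union}, the product in \eqref{eq:sun} is
$\ll\log Y$. Our last result in this section shows that a larger factor is
unavoidable: without solvability, \eqref{eq:sun} is false even up to a constant.

\begin{thm}\label{thm:lb}
For every large $Y$, there exist a group $G$ and a non-empty family of cosets as in
Theorem \ref{thm:union} such that
\[
\sum_{i=1}^k\frac1{n_i}\gg(\log Y)^{10/9}\,\frac{|U|}{|G|}.
\]
\end{thm}

\begin{proof}
Let $a<b<c$ be odd primes, and put $n=abc$ and $\sigma=a+b+c$. Linnik's theorem
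\cite[Chapter 18]{IK} provides a prime $\ell\equiv1\pmod n$ with $\ell\le n^{O(1)}$.
Take $\alpha,\beta,\gamma\in\F_\ell^\times$ of orders $a,b,c$, and let
\[
g=\begin{pmatrix}\alpha&1\\0&\alpha^{-1}\end{pmatrix},\qquad
h=\begin{pmatrix}\beta&0\\u&\beta^{-1}\end{pmatrix},\qquad
u=\gamma+\gamma^{-1}-\alpha\beta-(\alpha\beta)^{-1}.
\]
The matrices $g,h,gh$ have the distinct eigenvalues $\alpha^{\pm1}$, $\beta^{\pm1}$,
$\gamma^{\pm1}$, respectively, so their orders are $a,b,c$. The cosets
$\langle g\rangle$, $g\langle h\rangle$ and $\langle gh\rangle$ therefore meet
pairwise in the three distinct points $g$, $gh$ and $1$, and their union $\Delta$ has
$\sigma-3$ elements.

The subset $\Delta\times\Z/n\Z$ of $\SL_2(\F_\ell)\times\Z/n\Z$ contains cosets of the
ten distinct sizes $n$, $nq$ and $nq/q'$, where $q\ne q'$ run over $\{a,b,c\}$. These
sizes are composed of the primes $a,b,c$. Since $q/q'+q'/q\ge2$, the ratio of their
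sum to $|\Delta\times\Z/n\Z|$ is at least $(\sigma+7)/(\sigma-3)\ge1+10/(3c)$.

Now split the odd primes up to $Y^\delta$ into consecutive triples, discarding at most
two, and take the direct product of the corresponding groups and cosets. If $\delta>0$
is a small enough constant, then all composition factors have order $\le Y$. The
product cosets have distinct sizes by unique factorization. The sum of their sizes,
divided by the size of their union, is at least
$\prod_c(1+10/(3c))\gg(\log Y)^{10/9}$ by Mertens' estimate, because $c$ runs over
every third prime.
\end{proof}

\section{Outline of the proof of Theorem \ref{thm:main}}\label{sec:outline}

Let $a_1H_1,\dots,a_kH_k$ be a uniform cover of $G$ of multiplicity $M$, and put
$n_i=[G:H_i]$. Dividing by the largest normal subgroup contained in all the $H_i$
changes none of the indices. We may thus assume that $G$ is finite and that the cover
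is {\it faithful}, meaning that no normal subgroup $N\ne1$ lies in all the $H_i$. We
may also assume that $G\ne1$. Let $Y\ge16$ be an upper bound for the orders of the
composition factors of $G$.

Fix a normal subgroup $N\ne1$, and consider the non-empty set
$I=\{i:N\not\le H_i\}$. The following observation is also the starting point of the
earlier work; compare Lemma 4.1 in \cite{Sun}.

\begin{claim}\label{claim}
We have $\bigcup_{i\in I}a_iH_i=\bigcup_{i\in I}a_iH_iN$.
\end{claim}

\begin{proof}
If $i\notin I$, then the indicator function of $a_iH_i$ is constant on each coset of
$N$. Since the cover is uniform, the same is true of $\sum_{i\in I}1_{a_iH_i}$. The
support of this sum is therefore a union of cosets of $N$.
\end{proof}

To exploit the claim, we need two invariants.

\begin{dfn}
For a finite group $N\ne1$, we let $\mu(N)$ be the least index of a proper subgroup of
$N$. We also let $\rho(N)$ be the sum of $1/\ell$ over the distinct integers $\ell>1$
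that are indices of subgroups of $N$.
\end{dfn}

\begin{rem*}
A simple group $T$ embeds in the symmetric group of degree $\mu(T)$. Hence, all prime
factors of $|T|$ are $\le\mu(T)$.
\end{rem*}

As in Menon's work \cite{Menon}, we write $n_i=m_i\ell_i$ with $m_i=[G:H_iN]$ and
$\ell_i=[N:H_i\cap N]$. Let $\CM=\{m_i:i\in I\}$. We apply Theorem \ref{thm:union} in
$G/N$ to one of the cosets $a_iH_iN/N$, $i\in I$, for each index in $\CM$. Together
with Claim \ref{claim}, this gives
\[
L(Y)^{-C}\sum_{m\in\CM}\frac1m\le\frac1{|G|}\Big|\bigcup_{i\in I}a_iH_i\Big|
\le\sum_{i\in I}\frac1{m_i\ell_i}\le M\rho(N)\sum_{m\in\CM}\frac1m ,
\]
since $\ell_i>1$ for $i\in I$ and each pair $(m_i,\ell_i)$ occurs at most $M$ times.
Consequently,
\begin{equation}\label{eq:key}
1\le M\,L(Y)^C\rho(N)\qquad\text{for every normal subgroup $N\ne1$ of $G$.}
\end{equation}
A suitable choice of $N$ leads to the following result.

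\begin{thm}\label{thm:all}
There is an absolute constant $C'$ with the following property. Let $Y\ge16$, and let
$G$ be a finite group whose composition factors have order $\le Y$. If $G$ has a
faithful uniform cover of multiplicity $M$, then $\mu(T)\le M\,L(Y)^{C'}$ for every
composition factor $T$ of $G$.
\end{thm}

Let us deduce Theorem \ref{thm:main}. If $G$ does not involve $\Alt(r)$, then its
alternating and classical composition factors have degree and dimension bounded in
terms of $r$. Babai, Cameron and P\'alfy \cite{BCP} proved, using the classification,
that a primitive group of degree $m$ whose composition factors obey such a restriction
has order $\le m^\kappa$ with $\kappa=\kappa(r)$. In particular,
$|T|\le\mu(T)^\kappa$ for every composition factor $T$ of $G$. Let $y$ be the largest
of the numbers $\mu(T)$, and apply Theorem \ref{thm:all} with $Y=\max\{16,y^\kappa\}$.
Since $L(Y)^{C'}\ll_r y^{1/2}$, we first get $y\ll_r M^2$. This implies that
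\[
\log L(Y)\ll_r\frac{\log(M+1)}{\log\log(M+2)},
\]
so the inequality $y\le ML(Y)^{C'}$ yields the bound of Theorem \ref{thm:main} for $y$.
Finally, a prime dividing an index divides $|G|$, and it is thus $\le y$.

We prove Theorem \ref{thm:union} in Section \ref{sec:unions} and Theorem
\ref{thm:all} in Section \ref{sec:indices}.

\subsection*{Notation}
The letter $p$ always denotes a prime, and $v_p$ is the $p$-adic valuation. We write
$(d,e)$ and $[d,e]$ for the greatest common divisor and the least common multiple, and
$\tau(n)$ for the number of divisors of $n$. An integer is {\it $y$-smooth} if it has
no prime factor $>y$. The statements $f\ll g$ and $f=O(g)$ both mean that $|f|\le cg$
for some constant $c$, which may depend only on the parameters displayed as subscripts.

\section{Unions of cosets of distinct indices}\label{sec:unions}

\subsection{A family of boxes}

The proof of \eqref{eq:sun} compares a coset of index $m$ with the set $m\Z$. By
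Theorem \ref{thm:lb}, the sets $m\Z$ overlap too little for this comparison to be
valid in general. We replace them by boxes that have the same measures but larger
overlaps. The extra overlap will allow us to pass through each composition factor with
no loss at all.

Since $L(Y)\ge e^e$ for $Y\ge16$, it suffices to prove Theorem \ref{thm:union} when
$Y$ exceeds a large absolute constant. We assume this throughout the section. Put
$z=\log Y/\log\log Y$. For $p\le Y$, let
\[
t(p):=\begin{cases}
p^{1/(100\log Y)}&\text{if }p\le z,\\[4pt]
\max\Big\{2,\dfrac{p\log p}{200\log Y}\Big\}&\text{if }p>z,
\end{cases}
\qquad\text{and}\qquad s(p):=\frac{p}{t(p)} .
\]
Both numbers exceed $1$, and $s(p)\ge2$ when $p>z$. We extend $s$ and $t$ to
completely multiplicative functions on the $Y$-smooth integers.

\begin{lem}\label{lem:parameters}
Let $d\le Y$, and write $d=d_1d_2$, where $d_1$ is the largest $z$-smooth divisor of
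$d$. Then
\begin{equation}\label{eq:parameters}
t(d_1)\le1.02\qquad\text{and}\qquad\sum_{f\mid d_2,\ f>1}\frac1{s(f)}\le0.02 .
\end{equation}
In addition, $\prod_{p\le Y}(1-1/t(p))^{-1}\le L(Y)^{O(1)}$.
\end{lem}

\begin{proof}
We have $t(d_1)\le e^{1/100}\le1.02$. Next, $d$ has at most $z$ prime factors
$>\log Y$, so Mertens' estimate gives
\[
\sum_{p\mid d_2}\frac1p\le\sum_{z<p\le\log Y}\frac1p+\frac z{\log Y}=o(1)
\qquad(Y\to\infty).
\]
It follows that
\[
\sum_{p\mid d_2}\frac1{s(p)}\le\sum_{p\mid d_2}\Big(\frac2p+\frac{\log p}{200\log Y}\Big)
\le\frac1{200}+o(1).
\]
Hence, $\sum_{f\mid d_2}1/s(f)\le\prod_{p\mid d_2}(1+2/s(p))\le e^{1/100+o(1)}\le1.02$,
which proves \eqref{eq:parameters}.

For the last assertion, we split the primes into three ranges and use Chebyshev's
estimate. There are $O(z/\log z)$ primes $p\le z$, and each contributes a factor
$O(\log Y)$. There are $O(z)$ primes in $(z,\log Y]$, and each contributes a factor
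$\le2$. The logarithm of the remaining product is at most
\[
\sum_{\log Y<p\le Y}\frac2{t(p)}\le400\log Y\sum_{p>\log Y}\frac1{p\log p}\ll z .
\]
The whole product is thus $e^{O(z)}=L(Y)^{O(1)}$.
\end{proof}

We work in the unit cube whose coordinates are labeled by $0$ and by the primes
$p\le Y$. For a $Y$-smooth integer $m$, and a finite set $\CM$ of such integers, define
\[
R(m):=\big(0,1/s(m)\big]\times\prod_{p\le Y}\big(0,t(p)^{-v_p(m)}\big]
\qquad\text{and}\qquad
\Phi(\CM):=\vol\Big(\bigcup_{m\in\CM}R(m)\Big).
\]
Note that $\vol R(m)=1/m$, and that $R(m')\subseteq R(m)$ whenever $m\mid m'$.

\begin{lem}\label{lem:boxes}
Assume that all integers below are $Y$-smooth.
\begin{enumerate}
\item[(a)] For every finite set $\CM$, we have
$\sum_{m\in\CM}1/m\le L(Y)^{O(1)}\Phi(\CM)$.
\item[(b)] For all $d_1,\dots,d_k$ and $m_1,\dots,m_k$, we have
\[
\Phi(\{d_1m_1,\dots,d_km_k\})\le\vol\Big(\bigcup_{i=1}^kR(d_i)\times R(m_i)\Big).
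\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Consider the points of $R(m)$ whose coordinate labeled $p$ exceeds
$t(p)^{-v_p(m)-1}$ for every $p\le Y$. They form a set of volume
$m^{-1}\prod_{p\le Y}(1-1/t(p))$, and these sets are disjoint for distinct $m$. Now
apply Lemma \ref{lem:parameters}.

(b) Consider a finite union of boxes $Q_i\times(0,\alpha_i]\times(0,\beta_i]$. Its
slice above a point $\xi$ has area at least $\max\{\alpha_i\beta_i:\xi\in Q_i\}$. This
maximum is the length of the slice above $\xi$ of the union of the boxes
$Q_i\times(0,\alpha_i\beta_i]$. Hence, merging two coordinates in this way does not
increase the volume of the union. Merging each pair of equally labeled coordinates
turns $R(d_i)\times R(m_i)$ into $R(d_im_i)$.
\end{proof}

\subsection{A single composition factor}

The next lemma is the heart of the argument. It uses nothing about cosets except a
bound on their pairwise intersections.

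\begin{lem}\label{lem:local}
Let $\CD$ be a set of positive integers $\le Y$. Let $B_d$, $d\in\CD$, be events in a
probability space such that $\P(B_d)=1/d$ and $\P(B_d\cap B_e)\le1/[d,e]$ for all
$d,e\in\CD$. Then
\[
\P\Big(\bigcup_{d\in\CD}B_d\Big)\ge\Phi(\CD).
\]
\end{lem}

\begin{proof}
Deleting from $\CD$ a proper multiple of another element does not change $\Phi(\CD)$.
We may thus assume that no element of $\CD$ divides another. Choose a total order
$\prec$ on $\CD$ such that $s(e)\ge s(d)$ whenever $e\prec d$. The sets
\[
F_d:=R(d)\setminus\bigcup_{e\prec d}R(e)
\qquad\text{and}\qquad
F_d':=R(d)\setminus\bigcup_{e\succ d}R(e)
\]
give two partitions of $\bigcup_{d\in\CD}R(d)$. Define $w_d,x_d\in[0,1]$ by
\[
\frac{w_d}d=\frac{\vol F_d+2\vol F_d'}{3}
\qquad\text{and}\qquad
\frac{x_d}d=\vol\big(R(d)\setminus F_d\big).
\]
Then
\begin{equation}\label{eq:w}
\sum_{d\in\CD}\frac{w_d}d=\Phi(\CD)\qquad\text{and}\qquad x_d\le3(1-w_d).
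\end{equation}
The main step is to show that
\begin{equation}\label{eq:overlap}
\eta_d:=d\sum_{e\prec d}\frac{w_e}{[d,e]}\le\frac{x_d}5\qquad\text{for all }d\in\CD.
\end{equation}

Fix $d$, and write $d=d_1d_2$ as in Lemma \ref{lem:parameters}. For $e\prec d$, let
$b(e)=d/(d,e)$. Then $b(e)\ge2$ because $d\nmid e$, and
\[
\eta_d=d\sum_{e\prec d}\frac1{b(e)}\cdot\frac{w_e}e .
\]
For each $f\mid d_2$, let $\CE_f$ be the set of $e\prec d$ with $(b(e),d_2)=f$, and let
$W_f=\bigcup_{e\in\CE_f}R(e)$. If $e\in\CE_f$, then $b(e)\mid d_1f$, and so
$d\mid ed_1f$. Consider the linear map that fixes the coordinate labeled $0$ and
divides the coordinate labeled $p$ by $t(p)^{v_p(d_1f)}$ for each $p$. Since
$d\mid ed_1f$ and $s(e)\ge s(d)$, it sends $R(e)$ into $R(e)\cap R(d)$ for every
$e\in\CE_f$. Its determinant is $1/t(d_1f)$, so \eqref{eq:parameters} gives
\begin{equation}\label{eq:contraction}
\vol W_f\le1.02\,t(f)\vol\big(W_f\cap R(d)\big)\le1.02\,t(f)\,\frac{x_d}d .
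\end{equation}

Suppose first that $f>1$. The sets $F_e$ with $e\in\CE_f$ are disjoint subsets of
$W_f$, and so are the sets $F_e'$. Thus $\sum_{e\in\CE_f}w_e/e\le\vol W_f$. As
$b(e)\ge f$ on $\CE_f$, the contribution of $\CE_f$ to $\eta_d$ is at most
$1.02\,x_d\,t(f)/f=1.02\,x_d/s(f)$.

When $f=1$, we use in addition that $F_e'$ is disjoint from $R(d)$ for $e\prec d$. By
\eqref{eq:contraction},
\[
\sum_{e\in\CE_1}\vol F_e\le1.02\,\frac{x_d}d
\qquad\text{and}\qquad
\sum_{e\in\CE_1}\vol F_e'\le\vol\big(W_1\setminus R(d)\big)\le0.02\,\frac{x_d}d .
\]
Recalling that $b(e)\ge2$, and summing over $f>1$ with the aid of
\eqref{eq:parameters}, we obtain
\[
\eta_d\le\Big(\frac12\cdot\frac{1.02+0.04}3+1.02\cdot0.02\Big)x_d\le\frac{x_d}5 .
\]
This proves \eqref{eq:overlap}.

Now put $u_d=\min\{1,3w_d/2\}$. The indicator function of $\bigcup_dB_d$ is at least
\[
1-\prod_{d\in\CD}(1-u_d1_{B_d})\ge\sum_{d\in\CD}u_d1_{B_d}
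-\sum_{d\in\CD}\sum_{e\prec d}u_du_e1_{B_d\cap B_e}.
\]
Taking expectations and using that $u_e\le3w_e/2$, we find that
\[
\P\Big(\bigcup_{d\in\CD}B_d\Big)\ge\sum_{d\in\CD}\frac{u_d}d\Big(1-\frac{3\eta_d}2\Big).
\]
In view of \eqref{eq:w}, it remains to check that $u_d(1-3\eta_d/2)\ge w_d$. If
$u_d=1$, then \eqref{eq:w} and \eqref{eq:overlap} show that the left side is
$\ge1-\frac9{10}(1-w_d)\ge w_d$. If $u_d=3w_d/2$, then the bound $\eta_d\le1/5$ shows
that it is $\ge\frac32\cdot\frac7{10}w_d\ge w_d$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:union}}

By Lemma \ref{lem:boxes}(a), it suffices to prove that
\begin{equation}\label{eq:comparison}
\frac1{|G|}\Big|\bigcup_{i=1}^ka_iH_i\Big|\ge\Phi(\{n_1,\dots,n_k\}),
\qquad n_i=[G:H_i],
\end{equation}
for all finite families of cosets in $G$, where we now allow repeated indices. As in
the proof of Theorem 3.1 in \cite{Sun}, we argue by induction along a composition
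series. The inequality is clear when $G=1$.

Otherwise, let $N$ be a maximal normal subgroup of $G$, and let $\P$ be the uniform
measure on $T=G/N$. Put $d_i=[G:H_iN]$ and $m_i=[N:H_i\cap N]$, so that $n_i=d_im_i$
and $d_i\le|T|\le Y$. The image $B_i$ of $a_iH_i$ in $T$ is a coset of index $d_i$. If
$B_i\cap B_j$ is non-empty, then it is a coset whose index is divisible by both $d_i$
and $d_j$. Hence, Lemma \ref{lem:local}, applied to one coset of each index, gives
\begin{equation}\label{eq:in T}
\P\Big(\bigcup_{i\in J}B_i\Big)\ge\Phi(\{d_i:i\in J\})
\qquad\text{for all }J\subseteq\{1,\dots,k\}.
\end{equation}

If $x=gN$ lies in $B_i$, then $g^{-1}a_iH_i\cap N$ is a coset of index $m_i$ in $N$.
We apply in turn the induction hypothesis for $N$, Fubini's theorem and
\eqref{eq:in T} to get
\begin{align*}
\frac1{|G|}\Big|\bigcup_{i=1}^ka_iH_i\Big|
&\ge\frac1{|T|}\sum_{x\in T}\Phi(\{m_i:x\in B_i\})
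=\int\P\Big(\bigcup_{i:\ \xi\in R(m_i)}B_i\Big)\,d\xi\\
&\ge\int\Phi(\{d_i:\xi\in R(m_i)\})\,d\xi
=\vol\Big(\bigcup_{i=1}^kR(d_i)\times R(m_i)\Big),
\end{align*}
where $\xi$ runs over the unit cube. Lemma \ref{lem:boxes}(b) now yields
\eqref{eq:comparison}, and Theorem \ref{thm:union} follows.

\section{Uniform covers of bounded multiplicity}\label{sec:indices}

\subsection{Bounding the sum of the reciprocal indices}

In order to use \eqref{eq:key}, we need a normal subgroup $N$ for which $\rho(N)$ is
small. For solvable groups, Menon \cite{Menon} takes the subgroup generated by the
Sylow subgroups for the largest prime, and he restricts the indices of its subgroups by
examining its primitive quotients. The next lemma carries this idea over to arbitrary
composition factors.

\begin{lem}\label{lem:rho}
Let $N\ne1$ be a finite group all of whose simple quotients are isomorphic to $S$, and
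put $y=\mu(S)$. Let $Y\ge16$, and suppose that every composition factor $T$ of $N$
satisfies $\mu(T)\le y$ and $|T|\le Y$. Then $\rho(N)\le L(Y)^{O(1)}/y$.
\end{lem}

\begin{proof}
The integer $|N|$ is $y$-smooth and $y\le Y$. By Mertens' estimate, the sum of the
reciprocals of the $y$-smooth integers is $\ll\log Y$. In particular,
$\rho(N)\ll\log Y$, which proves the lemma when $y\ll\log Y$. By the classification,
we have $|\Out(T)|\ll\log|T|$ for every non-abelian finite simple group $T$ (see the
tables in \cite[\S5.1]{KL}). We may therefore assume that
\begin{equation}\label{eq:out}
|\Out(T)|<y\qquad\text{for every non-abelian composition factor $T$ of $N$.}
\end{equation}
Let $\CD$ be the set of indices of the maximal subgroups of $N$. The index of a proper
subgroup is a $y$-smooth multiple of an element of $\CD$, so
\begin{equation}\label{eq:maximal}
\rho(N)\ll\log Y\sum_{\ell\in\CD}\frac1\ell .
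\end{equation}

We first observe that $N$ cannot act non-trivially on fewer than $y$ points. Indeed,
suppose that it induces a group $X\ne1$ of permutations of $\ell$ points. Then there is
a surjective homomorphism $\phi:X\to S$. Fixing the points one at a time, we obtain a
chain $X=X_0\ge X_1\ge\dots\ge X_\ell=1$ with $[X_{j-1}:X_j]\le\ell$. For the least $j$
with $\phi(X_j)\ne S$, we have $y\le[S:\phi(X_j)]\le\ell$.

Now let $\ell\in\CD$, so that some quotient $X$ of $N$ is a primitive permutation group
of degree $\ell\ge y$. Let $H$ be a point stabilizer, and let $V\cong T^k$ be a minimal
normal subgroup of $X$, where $T$ is simple. The group $V$ is transitive, whence $X=VH$
and $\ell=[V:V\cap H]$. We distinguish three cases.

\medskip\noindent
{\it Case 1: $T$ is cyclic of order $p$.} Here $\ell=p^k$ with $p\le y$, and
$X=V\rtimes H$ with $H\le\GL_k(\F_p)$. If $H=1$, then $X=V$ is simple, so $\ell=|S|$.
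Otherwise, $H$ is a non-trivial quotient of $N$, so $|H|\ge|S|\ge y\ge p$. Thus $H$
does not consist of scalars, and it acts non-trivially on the $(p^k-1)/(p-1)$
one-dimensional subspaces of $V$. By our observation, $\ell>(p-1)y$. The sum of the
reciprocals of all such prime powers is at most
\[
\sum_{p\le y}\frac2{(p-1)y}\ll\frac{\log Y}y .
\]

\noindent
{\it Case 2: $T$ is non-abelian and $k=1$.} The quotient $X/VC_X(V)$ of $N$ embeds in
$\Out(T)$. By \eqref{eq:out}, its order is $<y\le|S|$, so it is trivial. Hence,
$X/C_X(V)\cong T$ is a simple quotient of $N$. It follows that $T\cong S$, and that
$\ell$ divides $|S|$.

\medskip\noindent
{\it Case 3: $T$ is non-abelian and $k\ge2$.} The group $X$ permutes the $k$ simple
factors of $V$ transitively, so $k\ge y$ by our observation. Since $X=VH$, the group
$H$ also permutes them transitively, and it normalizes $V\cap H\ne V$. Therefore
$V\cap H$ contains none of the factors, and its $k$ projections have the same order.
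If the projections are proper subgroups, then $\ell\ge\mu(T)^k\ge5^k$. If they are
surjective, then Scott's lemma \cite[p.~328]{Scott} states that $V\cap H$ is a direct
product of diagonal copies of $T$, supported on disjoint sets of factors. Each of these
sets has at least two elements, so $\ell\ge|T|^{k/2}\ge5^k$ again. Thus $\ell$ is a
$y$-smooth integer $\ge5^y$, and the sum of the reciprocals of all such integers is at
most
\[
5^{-y/2}\prod_{p\le y}\big(1-p^{-1/2}\big)^{-1}=5^{-y/2}e^{O(\sqrt y)}\ll\frac1y .
\]

The values of $\ell$ not counted by the two displayed sums are divisors of $|S|$ that
are $\ge y$. We conclude that
\[
\sum_{\ell\in\CD}\frac1\ell\ll\frac{\tau(|S|)+\log Y}y .
\]
Since $|S|\le Y$, the divisor bound gives $\tau(|S|)\le L(Y)^{O(1)}$. Together with
\eqref{eq:maximal}, this proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}

We may assume that $G\ne1$. Let $S$ be a composition factor of $G$ for which
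$y=\mu(S)$ is largest. Let $N$ be minimal among the normal subgroups of $G$ that have a
composition factor isomorphic to $S$.

We claim that every simple quotient $T$ of $N$ is isomorphic to $S$. Let $N'$ be the
intersection of all normal subgroups of $N$ with quotient isomorphic to $T$. This is a
proper characteristic subgroup of $N$, so it is normal in $G$. By minimality, $S$ is
not a composition factor of $N'$, and it must be one of $N/N'$. But all composition
factors of $N/N'$ are isomorphic to $T$, which proves the claim.

Lemma \ref{lem:rho} thus gives $\rho(N)\le L(Y)^{O(1)}/y$. Inserting this bound into
\eqref{eq:key}, we obtain $y\le M\,L(Y)^{O(1)}$. This establishes Theorem
\ref{thm:all}, and with it Theorem \ref{thm:main}.

\end{document}
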